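# The Strahler Problem for Higher-Order Recursion Schemes is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Strahler number of a tree is the height of the largest complete binary tree embedded in it. We prove that one can decide whether the trees generated by a higher-order recursion scheme have bounded Strahler number. This answers a question of Parys, for which an algorithm was known only in the safe case. It follows that one can decide whether the generated trees have bounded pathwidth, and whether their downward closure contains all binary trees.

## 1 Introduction

The *Strahler number* of a finite tree is the greatest $n$ such that the complete binary tree of height $n$ embeds into it homeomorphically. It measures the number of registers needed to evaluate an expression, and it is closely tied to pathwidth [4]. The *Strahler problem* asks whether the trees of a given language have bounded Strahler number.

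*Higher-order recursion schemes* are grammars whose nonterminals may take functions as arguments. They have the power of collapsible pushdown automata [8], and their regular properties are decidable [10]. Clemente, Parys, Salvati and Walukiewicz [3] went beyond regular properties by solving the diagonal problem, which asks whether given letters can occur unboundedly often. For words this suffices to compute downward closures. For trees it does not, because counting letters cannot tell a long comb from a complete binary tree.

Parys [12, Open Problem 3] singled out this obstacle. He asked whether one can decide if the tree generated by a scheme embeds complete binary trees of all heights, and noted that any algorithm for downward closures of tree languages must answer this question. Our main result is a decision procedure that works for all schemes.

The closest earlier result is due to Barozzini, Clemente, Colcombet and Parys [2]. Building on work on regular tree languages [6], they compute downward closures for *safe* schemes, which solves the Strahler problem in that case. Their proof uses cost automata and depends on safety, a proper restriction [13]. For unrestricted schemes, the known unboundedness algorithms count letters [3, 11]. The complexity of computing Strahler numbers of individual compressed trees is studied in [5].

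We follow the plan of [3], which has roots in [7] and is related to [1]. That plan first makes the generated trees narrow. It then lowers the order of the scheme by writing arguments out where they are created, instead of passing them on. Both steps must be changed here. Cutting a tree down to a few paths destroys its Strahler number, and writing an argument out early changes the shape of the tree.

Our narrowing leaves the number of paths unbounded. It bounds instead how often a closure is used to reach a tree stored inside it. If no such bound can be achieved, an exchange argument produces long chains of duplications, which the diagonal problem detects. Duplication as a source of growth also underlies the type systems in [12].

If a bound can be achieved, we rearrange the computation into a second tree, in which every subtree communicates with the rest through boundedly many edges. A large binary tree in the output is then visible in the rearranged tree too. A type system writes out all arguments below a suitable order, and yields a scheme of smaller order that retains this binary tree.

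Section 2 fixes notation, and Section 3 gives the main theorem and its consequences. Narrowing is carried out in Section 4 and order reduction in Section 5. Section 6 lists what remains open.

## 2 Preliminaries

**Schemes.** Sorts are built from the ground sort $o$ with $\to$. We put $\mathit{ord}(o)=0$ and $\mathit{ord}(\alpha\to\beta)=\max(\mathit{ord}(\alpha)+1,\mathit{ord}(\beta))$. A *scheme* $\mathcal G$ has ranked letters, sorted nonterminals, a ground initial nonterminal $S$, and finitely many rules $A\,\bar x\to R$ between ground applicative terms. A nonterminal may have several rules. Outermost rewriting from $S$ generates a language $L(\mathcal G)$ of finite trees. The *order* of $\mathcal G$ is the largest order of a nonterminal.

A scheme is *productive* if every term derived from $S$ can be rewritten to a finite tree. It is *normalized* if all its rules have the form
$$A\,\bar x\to h\,(B_1\,\bar x)\cdots(B_q\,\bar x),$$
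where $h$ is a letter, a nonterminal or one of the variables $\bar x$, and the $B_i$ are nonterminals. We use four known facts.

- **(F1)** It is decidable whether the number of occurrences of a given letter in the trees of $L(\mathcal G)$ is unbounded [3, Theorem 3.1]. Emptiness is decidable too [10].
- **(F2)** The image of $L(\mathcal G)$ under a linear bottom-up tree transducer is effectively generated by a scheme of no greater order [3, Theorem 2.1 and Appendix A]. This includes intersections with regular languages.
- **(F3)** A scheme with nonempty language can effectively be made productive and normalized, keeping its language and not raising its order [3, Appendix A].
- **(F4)** For a scheme and a regular tree language $\Phi$, the closed terms of each sort fall into finitely many classes with the following property. Replacing a subterm by one of the same class does not affect whether a closed ground term generates a tree in $\Phi$. The classes are the values in the finite monotone model built over the sets of states of an automaton for $\Phi$; see [9].

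**Runs.** Fix a productive normalized scheme $\mathcal G$ of order $m$. Let $r$ bound the number of arguments of every symbol and variable in it.

A *run* from a closed ground term $t$ is a finite tree labelled by closed ground terms, with $t$ at the root. A node labelled $A\,\bar s$ has at most one child, obtained by applying a rule at the head. A node labelled $a\,s_1\cdots s_q$ has a child labelled $s_i$ for each $i$ in some subset of $\{1,\dots,q\}$. Runs start from $S$ unless stated otherwise. The words "ancestor" and "below" are meant reflexively, and ${\downarrow}v$ is the set of nodes below $v$.

The Strahler number $\mathit{str}(v)$ of the subtree at $v$ is $0$ at a leaf. At an inner node it is the maximum over the children, increased by one if two children attain that maximum. For two children this is the monotone operation
$$n\oplus n'=\max(n,\,n',\,\min(n,n')+1).$$
Let $\mathit{val}(t)\in\mathbb N\cup\{\infty\}$ be the supremum of the Strahler numbers of runs from $t$. By productivity, $\mathit{val}(S)$ is the supremum of the Strahler numbers in $L(\mathcal G)$. We have $\mathit{val}(t)\ge\mathit{val}(t')$ whenever $t'$ labels a node in a run from $t$. We also have $\mathit{val}(a\,\bar s)\ge\mathit{val}(s_i)\oplus\mathit{val}(s_l)$ for $i\ne l$.

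**Closures.** A node labelled $A\,\bar s$ that applies the rule displayed above *creates* the *closures* $B_1\,\bar s,\dots,B_q\,\bar s$. A closure is identified by its creator and its index, not by its text. Later steps copy its occurrences, and we follow these copies as residuals in the usual way. Every argument in every label is a closure. If $m\ge1$, all closures have order less than $m$.

A node $z$ is a *use* of a closure $s$ if $s$ is an argument at the parent of $z$ and is moved to the head position at $z$. This happens when the parent applies a rule whose head is a variable, or when the head of the parent is a letter. If $s=B\,\bar s$, then $z$ is labelled $B\,\bar s\,\bar t$. The arguments $\bar s$ are *captured*, and they are exactly the arguments of the creator of $s$. The arguments $\bar t$ are the *parameters* of $z$. They are created by its parent and have smaller order than $s$. At a node that is not a use, all arguments are parameters.

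Following the used occurrence of $s$ backwards from $z$ gives the *trail* $v_0,\dots,v_p$ of $z$. Here $s$ is a parameter of $v_0$ and a captured argument of $v_1,\dots,v_p$. Each $v_{i+1}$ is a use of a closure created at $v_i$, and $v_p$ is the parent of $z$.

The *special* uses form the least set that contains all uses of ground closures and contains, with any use, all nodes of its trail except the first. The other uses are *closed*. Two observations follow by induction, for a use $z$ of $s$.

- If an occurrence inside the copy of $s$ used at $z$, at any depth, has a special use, then $z$ is special.
- If $z$ is special, then that copy is, or contains, an occurrence of a ground closure that gets used. We call such a ground use a *token* of $z$.

A run is *$K$-narrow* if every closure has at most $K$ special uses.

## 3 The Main Result

**Theorem 3.1.** *Given a higher-order recursion scheme $\mathcal G$, it is decidable whether the trees of $L(\mathcal G)$ have bounded Strahler number.*

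*Proof.* We argue by induction on the order $m$, using the results of Sections 4 and 5. By (F1) and (F3) we may assume that $\mathcal G$ is productive and normalized.

Let $m=0$. If some reachable rule $A\to a\,B_1\cdots B_q$ has two positions from which $A$ is reachable, then $\mathit{val}(S)=\infty$. Otherwise each strongly connected component of nonterminals adds at most one to the value, so $\mathit{val}(S)$ is finite.

Let $m\ge1$. We run two searches in parallel. The first looks for an $n$ such that no generated tree has Strahler number at least $n$. For each $n$ this is decidable, because such trees form a regular language.

The second performs the test of Lemma 4.1. It then applies the induction hypothesis to the schemes $\mathcal G_{j,k}$ of Lemma 5.4, for $1\le j\le m$ and $k=1,2,\dots$; these have order less than $m$. It answers "unbounded" if the test succeeds or if some $\mathcal G_{j,k}$ is unbounded. This answer is correct by Lemmas 4.1 and 5.5.

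Suppose that $\mathit{val}(S)=\infty$ and the test fails. By Lemma 4.1 and Theorem 4.2, for some $K$ the $K$-narrow runs have unbounded Strahler number. By Lemma 5.6, some $\mathcal G_{j,k}$ is then unbounded. So one of the two searches always terminates. ∎

When the bound exists, the first search computes it. A class of trees has bounded pathwidth exactly when it has bounded Strahler number [4], which gives our first consequence.

**Corollary 3.2.** *It is decidable whether the trees generated by a scheme have bounded pathwidth.*

The question of Parys prescribes the labels. For a binary letter $a$ and a nullary letter $e$, put $A_0=e$ and $A_{n+1}=a\,A_n\,A_n$.

**Corollary 3.3.** *It is decidable whether every $A_n$ embeds into some tree of $L(\mathcal G)$, that is, whether the downward closure of $L(\mathcal G)$ contains all trees over $\{a,e\}$. It is also decidable whether every $A_n$ embeds into the possibly infinite tree generated by a deterministic scheme.*

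*Proof.* A linear transducer maps a tree to all trees over $\{a,e\}$ embedded in it. At each node it either keeps the node, if its label is $a$ or $e$, or continues with a single child. Apply (F2) and Theorem 3.1 to the image. For a deterministic scheme, first add all rules $A\,\bar x\to\bot$ with a fresh letter $\bot$, so that the finite prefixes of its tree are generated. ∎

## 4 Narrowing the Runs

The scheme $S\to F\,e$, $\;F\,x\to x$, $\;F\,x\to F\,(a\,x\,x)$ builds large trees by using each ground closure twice. We show that this mechanism can be detected, and that without it narrow runs suffice.

A *ladder* of length $d$ in a run consists of ground closures $s_1,\dots,s_d$ and nodes $y_i,y_i'$ for $1\le i\le d$. The nodes $y_i$ and $y_i'$ must be incomparable uses of $s_i$, both below $y_{i-1}$, where $y_0$ is the root. Every subsequence of a ladder is a ladder.

**Lemma 4.1.** *There is an effective test that succeeds if the runs of $\mathcal G$ contain arbitrarily long ladders, and that succeeds only if $\mathit{val}(S)=\infty$.*

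*Proof.* Take fresh nullary letters $\omega,\bot$ and a fresh binary letter $\sharp$. Let $t^\dagger$ be $t$ with each $\omega$ replaced by $\bot$. For a rule $A\,\bar x\to R$ and a ground argument $B_i\,\bar x$ of $R$, let $R_i$ be $R$ with that argument replaced by $\omega$. We form two schemes. Both contain the rules of $\mathcal G$ and all rules $A\,\bar x\to\bot$. They additionally contain, respectively, all rules
$$\text{(up)}\quad A\,\bar x\to\sharp\;R_i\;(B_i\,\bar x),\qquad\qquad\text{(down)}\quad A\,\bar x\to\sharp\;(B_i\,\bar x)\;\big(R_i[\bar x^\dagger/\bar x]\big).$$
The down rules are implemented by passing every argument twice, as $t$ and as $t^\dagger$. This works because $\dagger$ is idempotent and commutes with application.

Call a generated tree *good* if its $\sharp$-nodes lie on one branch, this branch leaves each of them through the second child, and the first subtree of each contains at least two leaves $\omega$. For the down scheme we change the condition at both ends. We require no $\omega$ in the first subtree of the topmost $\sharp$, and we require an $\omega$ in the second subtree of the lowest $\sharp$. Goodness is a regular property. The test asks whether, in one of the two schemes, the good trees have unboundedly many $\sharp$-nodes. This is decidable by (F1) and (F2).

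Consider a good tree with $d$ nodes $\sharp$, and let $t_1,\dots,t_d$ be the closures of $\mathcal G$ set aside at them, from the top down.

- In the up scheme, the term rewritten at the $i$th $\sharp$ has a run with two incomparable nodes labelled $t_i$. Its value is thus at least $\mathit{val}(t_i)+1$. Also, $t_i$ leads to the term rewritten at the next $\sharp$. Hence $\mathit{val}(S)\ge d$.
- In the down scheme, between the $i$th and the $(i+1)$st $\sharp$ every $\omega$ stands for $t_i$. So $\mathit{val}(t_{i+1})\ge\mathit{val}(t_i)+1$, and $\mathit{val}(S)\ge\mathit{val}(t_d)\ge d-1$.

Conversely, suppose that there are arbitrarily long ladders. By Ramsey's theorem, there are arbitrarily long ones of one of the following two kinds.

In the first kind, $s_l$ is created below $y_i$ whenever $i<l$. We follow the run and apply an up rule at the creation of each $s_i$. In the first subtree we follow the paths to $y_i$ and $y_i'$. In the second we continue as the run does from $y_i$. This gives a good tree.

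In the second kind, $s_l$ is never created below $y_i$ for $i<l$. It is used there, so it is a proper subterm of $s_i$. Thus $s_d,\dots,s_1$ are created in this order on the path to $y_1$. We follow this path and apply a down rule at each of these creations. In the first subtree for $s_i$, with $i<d$, we follow the paths from $y_i$ to $y_{i+1}$ and $y'_{i+1}$.

None of these paths is cut short by a closure that was replaced by $\omega$ or $\bot$. Indeed, each stretch ends at a node where the most recently replaced closure still occurs. That closure cannot occur strictly below a use of itself or of an older ground closure. So we again obtain a good tree. ∎

**Theorem 4.2.** *Suppose that $\mathit{val}(S)=\infty$ and that ladders have bounded length. Then for some $K$ the $K$-narrow runs have unbounded Strahler number.*

*Proof.* Assume that for every $K$ the $K$-narrow runs have bounded Strahler number. We show by induction on $d$ that for every $n$ some run has a ladder of length $d$ with $\mathit{str}(y_d)\ge n$. This contradicts the hypothesis on ladders. The case $d=0$ says that $\mathit{val}(S)=\infty$. Fix $d$ and $n$; we construct such a ladder of length $d+1$.

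We first express the goal as a regular property. Extend $\mathcal G$ by unary letters $\mu_1,\dots,\mu_d$ and $\star_1,\dots,\star_{d+1}$, by the rules $A\,\bar x\to\bot$, and by a binary choice nonterminal $\mathit{Or}$ for each sort of closures. For each $i\le d$, also allow a rule application to output $\mu_i$ and to wrap one of the ground closures it creates in $\star_i$.

Let $\Phi$ consist of the trees with the following properties:

- each $\mu_i$ occurs exactly once;
- for $1\le i\le d+1$ there are incomparable nodes $v_i,v_i'$ labelled $\star_i$ below $v_{i-1}$, where $v_0$ is the root;
- $\mathit{str}(v_{d+1})\ge n$.

Let $K\ge1$ bound the number of classes given by (F4) for $\Phi$, over all sorts of closures. Choose $N$ such that no run of Strahler number at least $N$ is $K$-narrow.

By induction, take a run with a ladder of length $d$ and $\mathit{str}(y_d)\ge N+n$. Keep the ancestors of $y_d$ and the nodes $v\in{\downarrow}y_d$ with $\mathit{str}(v)\ge n$. The resulting run has Strahler number at least $N$. So in it some closure $s$ has special uses $z_0,\dots,z_K$. Let $g_0,\dots,g_K$ be tokens of these uses.

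The tokens are pairwise incomparable. To see this, suppose that $g_l$ is below $g_i$ with $l\ne i$, and trace the occurrence used at $g_l$ backwards. It lies in the copy of $s$ used at $z_l$. It also lies in the label of $g_i$, and hence in the copy of $s$ used at $z_i$. One of these two copies would then come from a proper subterm of the other, which is impossible.

An ancestor of $y_d$ is comparable to all retained nodes. So all tokens lie below $y_d$, and $\mathit{str}(g_i)\ge n$ in the original run.

Return to the original run and mark its ladder with the letters $\mu_i,\star_i$ for $i\le d$. The closures of a ladder have distinct creators, so this is possible. Let $s^{(i)}$ be $s$ with the occurrence that is used at $g_i$ wrapped in $\star_{d+1}$. Two of these $K+1$ terms, say $s^{(i)}$ and $s^{(l)}$, belong to the same class.

Perform the marked run everywhere except strictly below the child of the creator of $s$, closing unfinished branches with $\bot$. This gives a ground term $T[s]$ with one occurrence of $s$. The term $T[\mathit{Or}\;s^{(i)}\,s^{(l)}]$ generates a tree in $\Phi$: follow the run, choosing $s^{(i)}$ at $z_i$ and $s^{(l)}$ at $z_l$. By (F4), so does $T[\mathit{Or}\;s^{(i)}\,s^{(i)}]$, and therefore so does $T[s^{(i)}]$.

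In this last derivation, each letter $\star_1,\dots,\star_{d+1}$ wraps a single closure. Erasing the marks gives the required run of $\mathcal G$. ∎

## 5 Lowering the Order

Assume now that $m\ge1$. The following example, written with $\lambda$-abstractions for brevity, shows why it is not enough to write out ground arguments:
$$S\to D\,(\lambda x.x),\qquad D\,f\to f\,e,\qquad D\,f\to D\,\big(\lambda x.\,D\,(\lambda y.\,f\,(a\,x\,y))\big).$$
This scheme generates all binary trees, yet uses no closure twice. Its ground values are created one after another along a single path, so writing them out gives a comb. The branching reappears once the arguments of order $1$ are written out as well, since $D$ is then seen to call itself twice. Our first task is to find the order at which the branching becomes visible.

### 5.1 Nests

Consider a $K$-narrow run. Its *link tree* has the same nodes and the same root. The *link parent* of a special use is the creator of the closure used. The link parent of any other node is its parent in the run. A node has at most $rK+1$ link children, and it has none if its head is a letter.

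Let $H(y)$ be the set of link descendants of $y$, including $y$. Then $H(y)\subseteq{\downarrow}y$. A node $z\ne y$ is an *entry* of $H(y)$ if it is in $H(y)$ and its run parent is not. It is an *exit* if its run parent is in $H(y)$ and it is not. Entries and exits are the *boundary nodes* of $H(y)$, and all of them are special uses. Put $M=\sum_{i=1}^m(rK)^i$.

**Lemma 5.1.** *Let $y$ be a node.*

1. *The exits of $H(y)$ are the special uses whose trail contains $y$, together with the special uses of parameters of entries. The entries are the special uses of parameters of exits.*
2. *There are at most $M$ boundary nodes.*
3. *If $y$ is a closed use of a closure of order $j$, then all boundary nodes are uses of closures of order less than $j$.*

*Proof.* Let $z\neq y$ be a special use with trail $v_0,\dots,v_p$, and let $v$ be the creator of its closure. Thus $v$ is the run parent of $v_0$, and $z\in H(y)$ exactly when $v\in H(y)$. The nodes $v_1,\dots,v_p$ are special, so the trail is a path in the link tree.

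If $y$ is on the trail, then $v_p\in H(y)$ and $v\notin H(y)$, so $z$ is an exit. Otherwise $v_p\in H(y)$ exactly when $v_0\in H(y)$. In that case $z$ is an exit exactly when $v_0$ is an entry, and an entry exactly when $v_0$ is an exit. This proves 1.

So the boundary nodes arise in generations, starting from the special uses of the arguments of $y$. Each node gives rise to at most $rK$ nodes of the next generation, and these have smaller order. This proves 2.

A closed use can occur on the trail of a special use only as its first node. So in case 3 the first generation consists of uses of parameters of $y$, which gives the claim. ∎

We say that $y$ *holds* $z$ if ${\downarrow}z\subseteq H(y)$. The end of the next proof is the classical argument bounding the pathwidth of binary trees from below.

**Lemma 5.2.** *There is a constant $\gamma$, depending only on $\mathcal G$ and $K$, with the following property. If $y$ holds $z$ and $\mathit{str}(z)\ge n+\gamma$, then there are link-incomparable $y_0,y_1\in H(y)$ holding nodes $z_0,z_1\in{\downarrow}z$, respectively, with $\mathit{str}(z_0),\mathit{str}(z_1)\ge n$.*

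*Proof.* Choose $\delta$ with $2^\delta>1+(rK+1)(M+1)$, and put $\gamma=\delta+2(M+1)$. Call a node *rich* if it holds some $z'\in{\downarrow}z$ with $\mathit{str}(z')\ge n$. Every rich node is link-comparable with $y$. So two incomparable rich nodes lie in $H(y)$, and we are done.

Otherwise the rich nodes form a link path $v_0,\dots,v_p$ from the root. Put $C_i=H(v_i)$ and $C_{p+1}=\emptyset$. Say that a run edge *crosses* a set if exactly one of its ends lies in the set. By Lemma 5.1, each set $H(v)$ is crossed by at most $M+1$ edges.

We show by induction on $l\ge1$ that every subtree $Z={\downarrow}z'\subseteq{\downarrow}z$ with $\mathit{str}(z')\ge n+\delta+2(l-1)$ contains $l$ edges crossing one set $C_i$. For $l=M+2$ this is a contradiction.

Let $l=1$. If no edge of $Z$ crosses any $C_i$, then $Z$ lies in a single layer $C_i\setminus C_{i+1}$. This layer consists of $v_i$ and at most $rK+1$ sets $H(v)$ with $v$ not rich. Now $Z$ contains $2^\delta$ disjoint subtrees of Strahler number at least $n$. None of them fits into one of these sets. So each contains $v_i$ or an edge crossing one of them, contrary to the choice of $\delta$.

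For the induction step, take disjoint subtrees $Z_1,Z_2,Z_3$ of $Z$ containing $l$ edges that cross $C_{i_1},C_{i_2},C_{i_3}$, respectively, with $i_1\le i_2\le i_3$. Then $Z_1$ has a node outside $C_{i_2}$, and $Z_3$ has a node inside $C_{i_2}$. The path between these two nodes avoids $Z_2$ and supplies one more edge crossing $C_{i_2}$. ∎

A *nest* of height $n$ is a family $(y_w,z_w)$, indexed by $w\in\{0,1\}^{\le n}$, in which $y_w$ holds $z_w$, no $z_w$ is a leaf, and the following hold for $|w|<n$:

- $y_{w0}$ and $y_{w1}$ are link-incomparable members of $H(y_w)$;
- $z_{w0}$ and $z_{w1}$ lie below $z_w$;
- the lowest common run ancestor $u_w$ of $z_{w0}$ and $z_{w1}$ lies in neither $H(y_{w0})$ nor $H(y_{w1})$.

Every $y_w$ has a link child, so its head is a nonterminal.

A nest is *$j$-clean* if no closed use of a closure of order less than $j$ lies on a link path from $y_\varepsilon$ (excluded) to some $y_w$ (included). It is a *$j$-nest* if it is $j$-clean and, in case $j<m$, every $y_w$ is a closed use of a closure of order $j$.

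**Lemma 5.3.** *If the $K$-narrow runs have unbounded Strahler number, then for some $j\in\{1,\dots,m\}$ they contain $j$-nests of every height.*

*Proof.* The root holds itself. Applying Lemma 5.2 twice gives two pairs $(y,z)$ on each side of one branching node $u$. The four sets $H(y)$ are disjoint, so we can choose one pair on each side with $u\notin H(y)$. Iterating gives nests of every height. They are $1$-clean, because ground uses are special.

Let $j\le m$ be maximal such that $j$-clean nests of every height exist. If $j=m$ we are done. Otherwise there is an $n_0$ such that no nest of height $n_0$ is $(j+1)$-clean.

Take a very high $j$-clean nest. In its top $n_0$ levels we find a closed use $y$ of a closure of order $j$, on the link path from $y_\varepsilon$ (excluded) to some $y_w$. Take $(y,z_w)$ as the root of a new nest, and repeat the construction in the subnests at $w0$ and $w1$. The two new children lie in $H(y_{w0})$ and $H(y_{w1})$, so their sets $H$ avoid $u_w$. The result is a $j$-nest, of any desired height. ∎

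### 5.2 Type System

Fix $j\in\{1,\dots,m\}$ and $k\ge1$. A sort, or a closure, is *low* if its order is less than $j$, and *high* otherwise. The *colours* are
$$0,\quad\top,\quad\ell_0,\quad\ell_1,\quad p_1,\dots,p_k.$$
They name lower bounds on Strahler numbers. At a node of a nest, $\ell_0$ and $\ell_1$ will stand for the values of the two children and $\top$ for their combination. The $p_i$ stand for values that merely pass through.

A *type* of a low sort $\alpha_1\to\dots\to\alpha_q\to o$ is a tuple $(d_1,\dots,d_q;c)$, where $c$ is a colour and $d_i$ is an annotation of sort $\alpha_i$. An *annotation* is a pair $(\kappa,\sigma)$ of sets of types, and it *contains* the members of $\kappa\cup\sigma$. Each low sort has finitely many types, and the types of sort $o$ are the colours. The types in $\sigma$ are meant to hold for the current values of the colours, and those in $\kappa$ for all values.

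A partial map $\pi$ on colours acts on types by $\pi(\bar d;c)=(\pi\bar d;\pi c)$ and $\pi(\kappa,\sigma)=(\kappa,\pi\sigma)$, whenever this is defined.

*Symbolic terms* are applicative terms over nonterminals, letters and annotations, in which every argument of a low sort is an annotation. The *erasure* $t^\dagger$ now replaces each annotation $(\kappa,\sigma)$ occurring as a symbol of $t$ by $(\kappa,\emptyset)$. Judgments have the form $t:c$ with $t$ ground. There are five rules.

**(Zero)** $t:0$ is an axiom.

**(Const)** $d\,d_1\cdots d_q:c$ is an axiom if $d$ contains $(d_1,\dots,d_q;c)$.

**(Letter)** $a\,d_1\cdots d_q:c$ is an axiom if some $d_i$ contains $c$. It is also an axiom if $c=\top$ and two different arguments contain $\ell_0$ and $\ell_1$, respectively.

**(Rule)** Take a rule $A\,\bar x\to h\,(B_1\,\bar x)\cdots(B_q\,\bar x)$. Put $t_i=B_i\,\bar s$ if this term is high, and choose an annotation $t_i=(\kappa_i,\sigma_i)$ if it is low. Then $A\,\bar s:c$ follows from these premises:

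- the main premise $h[\bar s/\bar x]\,t_1\cdots t_q:c$;
- one or two *$\sigma$-premises* $B_i\,\bar s\,\bar d:c'$ for each $(\bar d;c')\in\sigma_i$;
- one *$\kappa$-premise* $(B_i\,\bar s)^\dagger\,\bar d:c'$ for each $(\bar d;c')\in\kappa_i$.

**(Frame)** Choose an *index* $i\in\{0,1\}$ and an *exported colour* $c_0\in\{\top,0\}$. Choose a map $\pi$ from $\{p_1,\dots,p_k,c_0\}$ to colours with $\pi(c_0)=\ell_i$. Then $A\,\bar s:\pi(c)$ follows from $A\,\bar s':c$, where $\bar s'$ is obtained from $\bar s$ as follows. Each high argument is replaced by its erasure. Each low argument $(\kappa,\sigma)$ is replaced by some $(\kappa,\sigma')$ with $\pi\sigma'\subseteq\sigma$.

An application of the last rule is called a *frame*. The *immediate frames* of a derivation are those not contained in another of its frames. A derivation is *well formed* if:

- no frame occurs in the derivation of a $\kappa$-premise, or in the premise of a frame exporting $0$;
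- the premise of each frame exporting $\top$ has exactly two immediate frames, with indices $0$ and $1$.

The frames inside a frame $F$ then form a binary tree with root $F$. Its Strahler number is the *rank* of $F$. A *certificate* is a well-formed derivation of $S:\ell_0$ with exactly one immediate frame, of index $0$.

### 5.3 Transformation

As in [3], we turn derivations into the output of a scheme. Low arguments disappear from the sorts, because their derivations are written out where they are created.

**Lemma 5.4.** *One can construct a scheme $\mathcal G_{j,k}$ of order at most $m-j$ that generates exactly the trees of frames of certificates.*

*Proof.* For a sort $\alpha=\alpha_1\to\dots\to\alpha_q\to o$, let $I(\alpha)$ be the finite set of tuples consisting of one annotation for each low $\alpha_i$, followed by a colour. Define $\alpha^\circ$ by deleting the low $\alpha_i$ and replacing each high $\alpha_i$ by $2|I(\alpha_i)|$ copies of $\alpha_i^\circ$. Then $\mathit{ord}(\alpha^\circ)=\max(0,\mathit{ord}(\alpha)-j)$.

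For each nonterminal $A$ of sort $\alpha$ and each $\iota\in I(\alpha)$, take a nonterminal $A_\iota$ of sort $\alpha^\circ$. We represent a symbolic term $A\,\bar s$ of sort $\beta$ by a family of terms indexed by $I(\beta)$. Its member at $\iota$ has head $A_{\iota'}$, where $\iota'$ lists the annotations among $\bar s$ and then $\iota$. This head is applied, for each high $s_i$, to the families of $s_i$ and of $s_i^\dagger$. A judgment $A\,\bar s:c$ is represented by the member at $c$.

Which inference rules apply to $A\,\bar s:c$ depends only on $A$, on $c$ and on the low arguments. The premises are built by application from the high arguments and their erasures, and $\dagger$ is idempotent. Each of the finitely many possibilities is therefore a scheme rule for $A_\iota$. It outputs a node naming the inference, with one subtree per premise. A main premise headed by a letter or an annotation becomes a leaf, and is allowed only if it is an axiom.

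The resulting scheme generates all derivations of $S:\ell_0$. A linear transducer can check that a derivation is a certificate and delete everything except its frames. We conclude by (F2). ∎

The next two subsections prove the following two statements.

**Lemma 5.5 (Soundness).** *Every tree generated by $\mathcal G_{j,k}$ has Strahler number at most $\mathit{val}(S)$.*

**Lemma 5.6 (Completeness).** *If for some $K$ the $K$-narrow runs have unbounded Strahler number, then some $\mathcal G_{j,k}$ generates trees of unbounded Strahler number.*

### 5.4 Soundness

A *valuation* is a map $\lambda$ from colours to $\mathbb N$ with $\lambda(0)=0$ and $\lambda(\top)\le\lambda(\ell_0)\oplus\lambda(\ell_1)$. For closed terms $s$ of $\mathcal G$ we define satisfaction by induction on the sort:

- $s\models_\lambda(\bar d;c)$ if $\mathit{val}(s\,\bar t)\ge\lambda(c)$ whenever $t_i\models_\lambda d_i$ for all $i$;
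- $s\models_\lambda(\kappa,\sigma)$ if $s\models_\lambda\tau$ for all $\tau\in\sigma$, and $s\models_{\lambda'}\tau$ for all $\tau\in\kappa$ and all valuations $\lambda'$.

A *$\lambda$-instance* of a symbolic term replaces each annotation occurring in it as a symbol by a closed term that satisfies it under $\lambda$. A $\lambda$-instance of $t$ is a $\lambda'$-instance of $t^\dagger$ for every $\lambda'$. Moreover, if $\lambda'=\lambda\circ\pi$ on the domain of $\pi$, then $s\models_\lambda\pi\tau$ is equivalent to $s\models_{\lambda'}\tau$, by induction on the sort.

*Proof of Lemma 5.5.* We prove the following by induction on a well-formed derivation of $t:c$.

> If $\lambda(\ell_i)\le\mathit{rank}(F)$ for every immediate frame $F$ of index $i$, then every $\lambda$-instance of $t$ has value at least $\lambda(c)$.

Applied to a certificate, with $\lambda(\ell_0)$ equal to the rank of its immediate frame, this gives the lemma.

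The axioms follow from the definitions and from the two properties of $\mathit{val}$ stated in Section 2.

For (Rule), take a $\lambda$-instance $A\,\bar t$ of the conclusion. Each low term $B_i\,\bar t$ satisfies the types in $\sigma_i$ under $\lambda$, by the induction hypothesis for the $\sigma$-premises. It satisfies the types in $\kappa_i$ under every valuation, because the $\kappa$-premises are erased and contain no frames. So the reduct of $A\,\bar t$ is a $\lambda$-instance of the main premise, and the induction hypothesis applies.

For a frame $F$ of index $i$, define $\lambda'=\lambda\circ\pi$ on the domain of $\pi$.

- If $F$ exports $0$, its rank is $0$, so $\lambda'(0)=\lambda(\ell_i)=0$. We give the remaining colours the value $0$.
- If $F$ exports $\top$, we put $\lambda'(0)=0$, and let $\lambda'(\ell_0),\lambda'(\ell_1)$ be the ranks of the two immediate frames of its premise. Then $\lambda'(\top)=\lambda(\ell_i)\le\mathit{rank}(F)=\lambda'(\ell_0)\oplus\lambda'(\ell_1)$.

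In both cases $\lambda'$ is a valuation to which the induction hypothesis applies. Every $\lambda$-instance of the conclusion is a $\lambda'$-instance of the premise. Its value is thus at least $\lambda'(c)=\lambda(\pi c)$. ∎

### 5.5 Completeness

Take $j$ from Lemma 5.3 and put $k=M+1$. Given a $j$-nest of height $n$ in a $K$-narrow run, we construct a certificate whose frames form the complete binary tree of height $n$. This proves Lemma 5.6.

Delete all nodes that are not ancestors of some $z_w$ with $|w|=n$. The notions of special use, closed use and $H(y)$ keep their meaning from the original run. All nodes $y_w$ survive. The leaves are now the $z_w$ with $|w|=n$, and the branching nodes are the $u_w$.

A use is *live* if it is special or is an ancestor of $y_\varepsilon$. A use of a low closure that is not live is *generic*. If an occurrence inside the copy used at $z$ has a live use, then $z$ is live.

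The *region* of a node $y$ is the longest $w$ with $y\in H(y_w)$, or a new symbol $*$ if there is none. The parent of the region $wi$ is $w$, and its index is $i$. The parent of $\varepsilon$ is $*$, and its index is $0$.

**The shape of the derivation.** The *source* of a use of a low closure is the creator of that closure. The source of any other non-root node is its run parent. In the derivation, every node will be treated in a premise of its source.

**Claim 1.** *Let $y$ be a non-root node that is not generic. Let $z\ne y$ be a generic use or one of the $y_w$. Then $y\in H(z)$ if and only if the source of $y$ is in $H(z)$.*

*Proof.* If $y$ is an ancestor of $y_\varepsilon$, then $z$ is not an ancestor of $y$, so neither node is in $H(z)$. Otherwise the source of $y$ is its link parent, unless $y$ is a special use of a high closure. In that case $j<m$, and $z$ is a closed use of a closure of order at most $j$. By Lemma 5.1(3), $y$ is not a boundary node of $H(z)$. ∎

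So a non-generic node has the same region as its source, except that the source of $y_w$ lies in the parent region of $w$.

Since the nest is $j$-clean, no $y_w$ lies in $H(z)$ for a generic $z$. By Claim 1 the same holds for all iterated sources of $y_w$, so none of them is generic. In particular, a generic use is not one of the $y_w$, and it has the same region as its run parent.

**Colours.** For each region $f$ we define a colouring $\mathit{col}_f$. The colouring $\mathit{col}_*$ gives every node the colour $\ell_0$. The colouring $\mathit{col}_w$ is defined on $H(y_w)$ and its exits, as follows.

By the definition of a nest, $H(y_w)$ contains no leaf and no branching node outside ${\downarrow}z_w$. So one connected component of $H(y_w)$ in the run, the *main* one, consists of ${\downarrow}z_w$ and a path above it. Every other component is a path ending just above an exit. Each component starts at $y_w$ or at an entry, so there are at most $k$ of them.

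We give the other components distinct colours among $p_1,\dots,p_k$, and we give each exit the colour of its parent. If $|w|=n$, the main component gets the colour $0$. If $|w|<n$, it gets $\top$ down to and including $u_w$, and $\ell_i$ strictly below $u_w$ on the side of $z_{wi}$.

Let $f$ be the parent region of $w$, and let $i$ be the index of $w$. The colouring $\mathit{col}_f$ changes only on the two edges leaving $u_f$, or nowhere if $f=*$. Since $u_f\notin H(y_w)$, it is constant on each component of $H(y_w)$ taken together with its exit. On the main component its value is $\ell_i$. Hence there is a map $\pi_w$ as in (Frame), of index $i$, exporting $0$ if $|w|=n$ and $\top$ otherwise, such that
$$\mathit{col}_f(z)=\pi_w(\mathit{col}_w(z))\quad\text{for }z=y_w\text{ and for all boundary nodes }z\text{ of }H(y_w).\tag{1}$$

**Types.** For a use $z$ of a low closure, with parameters $s_1,\dots,s_q$, and for a low closure $s$, define by induction on the sort
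$$\begin{aligned}
\mathit{type}_f(z)&=(\mathit{ann}_f(s_1),\dots,\mathit{ann}_f(s_q);\ \mathit{col}_f(z)),\\
\mathit{ann}_f(s)&=(\kappa(s),\ \{\mathit{type}_f(z'):z'\text{ is a live use of }s\}),\\
\kappa(s)&=\{\mathit{type}_{f'}(z'):z'\text{ is a generic use of }s\text{ with region }f'\}.
\end{aligned}$$

The type $\mathit{type}_f(z)$ is defined whenever $\mathit{col}_f(z)$ is. This is clear for $f=*$. For $f=w$, note that the live uses strictly below $y_\varepsilon$ are special. If the parent of $z$ is in $H(y_w)$, the live uses of the parameters of $z$ are therefore in $H(y_w)$. Otherwise $z$ is $y_w$ or an entry, and these uses are exits by Lemma 5.1(1).

By the same lemma, the live uses of parameters of boundary nodes are boundary nodes. So (1) and induction on the sort give
$$\mathit{type}_f(z)=\pi_w(\mathit{type}_w(z))\quad\text{for all boundary nodes }z\text{ of }H(y_w).\tag{2}$$

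A symbolic term *describes* a node $y$ in $f$ if it arises from the label of $y$ by the following replacement. Each low argument that does not lie inside another low argument, say an occurrence of $s$, becomes an annotation $(\kappa(s),\sigma)$. Here $\sigma$ must contain $\mathit{type}_f(z)$ for every live use $z$ of that occurrence.

**Claim 2.**

*(a) If $t$ describes $y$ in its region $f$, then $t:\mathit{col}_f(y)$ is derivable.*

*(b) If $t$ describes $y_w$ in the parent region $f$ of $w$, then $t:\mathit{col}_f(y_w)$ is derivable by a frame.*

*Proof.* We proceed by induction from the leaves of the run, proving (a) before (b) at each node.

(a) If $y$ is a leaf, its colour is $0$ and (Zero) applies.

Suppose that the head of $y$ is a letter. Its children are live uses of its arguments, so their colours belong to the corresponding annotations. Either $y$ has one child, of the same colour, or $y=u_f$ and its two children have colours $\ell_0$ and $\ell_1$. In both cases (Letter) applies.

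Otherwise $t=A\,\bar s$, and $y$ applies a rule and has a child $y'$ of the same colour. We use (Rule), choosing $\mathit{ann}_f(s)$ for each low closure $s$ created at $y$. We check the three kinds of premises.

- *Main premise.* Suppose that $y'$ is a use of a low closure. The annotation at the head contains $\mathit{type}_f(y')$: in $\sigma$ if $y'$ is live, and in $\kappa$ if it is generic. So (Const) applies. If $y'$ is not such a use, its source is $y$, and the main premise describes $y'$ in $f$. By Claim 1, the induction hypothesis applies in the form (a) or (b).
- *$\sigma$-premises.* Let $z$ be a live use of a low closure created at $y$, and let $\mathit{type}_f(z)=(\bar d;c')$. The term $B_i\,\bar s\,\bar d$ describes $z$ in $f$, because the occurrences inside $B_i\,\bar s$ are residuals of those at $y$. The source of $z$ is $y$, so (a) or (b) applies again.
- *$\kappa$-premises.* Let $z$ be a generic use of such a closure, with region $f'$, and let $\mathit{type}_{f'}(z)=(\bar d;c')$. No occurrence inside the copy used at $z$ has a live use. Hence $(B_i\,\bar s)^\dagger\,\bar d$ describes $z$ in $f'$, and (a) applies.

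Several uses of one closure may have the same type. Among their derivations we keep those that contain a frame, or any single one if none does. By the consequences of Claim 1, no $\kappa$-premise contains a frame, and the immediate frames met in region $f$ are those of its child regions, each occurring once. So at most two $\sigma$-premises are kept for each type.

(b) Let $t=A\,\bar s$. We form $t'$ by erasing the high arguments and replacing each low argument $(\kappa(s),\sigma)$ by $(\kappa(s),\sigma')$. Here $\sigma'$ consists of the types $\mathit{type}_w(z)$ of the live uses $z$ of that occurrence. These uses are exits by Lemma 5.1(1), so $\pi_w\sigma'\subseteq\sigma$ by (2).

High arguments exist only if $j<m$. In that case $y_w$ is a closed use of a closure of order $j$, and its high arguments are captured. Thus no occurrence inside them has a live use, and $t'$ describes $y_w$ in $w$. Part (a) gives $t':\mathit{col}_w(y_w)$. By (1), the rule (Frame) with $\pi_w$ yields the required judgment. ∎

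The term $S$ describes the root in $*$. So Claim 2 gives a derivation of $S:\ell_0$. As noted in its proof, this derivation has exactly one frame for each $y_w$, these frames are nested as the words $w$ are, and none of them lies in a $\kappa$-premise. It is therefore a certificate whose frames form the complete binary tree of height $n$. This completes the proof of Lemma 5.6.

## 6 Conclusions

The Strahler problem is decidable for schemes of every order, with no safety assumption. Our algorithm interleaves two unbounded searches, and we have not derived a complexity bound for it.

We have not computed the whole downward closure of the tree language of an unsafe scheme. That requires handling arbitrary iterated contexts, including ones that contain further unbounded patterns. The exchange in Theorem 4.2 identifies two subtrees at a time, which is enough for binary trees but does not directly cover those cases.
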